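\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Galois Groups of Fano Problems]{Galois Groups of Fano Problems and
Varieties of Isotropic Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that when a general complete intersection contains a finite, positive
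number of linear spaces of a given dimension, their Galois group is the full
symmetric group, except for cubic surfaces and intersections of two quadrics.
This settles, in every characteristic other than two, a question left open by
Hashimoto and Kadets. It is a special case of a theorem on isotropic subspaces
of tensors of arbitrary symmetry type. We also prove an integral Lefschetz
theorem for varieties of isotropic subspaces, and determine the Galois groups
and the very general Picard groups of multiply symplectic Grassmannians.
\end{abstract}
\maketitle

\section{Introduction}
A Fano problem asks for the $r$-planes on a general complete intersection in
projective space, in a case where there are finitely many. As the equations
vary, the solutions are permuted by a group, called the Galois group of the
problem. For the $27$ lines on a cubic surface, first studied from this point
of view by Jordan, it is the Weyl group $W(E_6)$. Harris \cite{Har} showed that
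for lines on a hypersurface of degree $2N-3$ in $\PP^N$, $N\ge4$, it is the full
symmetric group.

Hashimoto and Kadets \cite{HK} treated all Fano problems. They found the group
$W(D_{2r+3})$ for $r$-planes on two quadrics in $\PP^{2r+2}$, and proved that
outside this series and the cubic surface the Galois group contains the
alternating group. Whether it is alternating or symmetric was left open. Yahl
\cite{Yahl} showed by certified computation that it is symmetric for a finite
list of problems of moderate degree. The difficulty is to produce an instance
with exactly one double solution, all the others being simple.

The same question arises for other kinds of tensors. The common isotropic
subspaces of several alternating forms were studied by Buhler, Gupta and Harris
\cite{BGH}. They form the multiply symplectic Grassmannians of \cite{Oss} and
\cite{Zhang}; see \cite{Ben}, \cite{Kuz}, \cite{Kuz2} for the case of two forms.
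We treat all these problems together.

Let $E$ be a complex vector space of dimension $n$, and let $G=\Gr(k,E)$ with
$2\le k<n$. Let $F=S_{\lambda_1}\oplus\dots\oplus S_{\lambda_m}$ be a sum of
Schur functors, where $m\ge1$ and each $\lambda_i$ is a non-empty partition with
at most $k$ rows. For $\omega\in A:=F(E)^*$, consider the scheme of isotropic
subspaces
$$Z_\omega=\{V\in G:\ \omega|_{F(V)}=0\}.$$
Sums of symmetric powers give Fano schemes, and $F=(\Lambda^2)^{\oplus m}$ gives
multiply symplectic Grassmannians. Put
$$f(j)=\dim F(\CC^j),\qquad c_j=j(n-2k+j)-f(j),\qquad \delta=c_k=k(n-k)-f(k).$$
Thus $\delta$ is the expected dimension of $Z_\omega$. The \emph{discriminant}
$\Delta\subset A$ is the set of $\omega$ such that $Z_\omega$ has a point at
which it is not smooth of dimension $\delta$. We first prove the following
technical result.

\begin{thm}\label{thm:disc}
Suppose that $\delta\ge0$ and that
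\begin{equation}\label{eq:small}
c_j>\delta\quad\text{for every $j<k$ with $f(j)>0$.}
\end{equation}
Then $\Delta$ has at most one irreducible component $B$ of codimension one. For
general $b\in B$, the scheme $Z_b$ has exactly one singular point, which is an
ordinary double point of dimension $\delta$.
\end{thm}

When $\delta=0$, an ordinary double point means a point of length two. From this
we obtain our main result.

\begin{thm}\label{thm:main}
Suppose that $\delta=0$, that $|\lambda_i|\ge2$ for all $i$, and that either
\begin{enumerate}
\item[(a)] $n>2k$ and $F\ne S^2\oplus S^2$, or
\item[(b)] $n=2k$ and every $\lambda_i$ has at least two rows.
\end{enumerate}
Then the general $Z_\omega$ is non-empty, finite and reduced, and its Galois
group is the full symmetric group. For systems of homogeneous polynomials and
alternating multilinear forms, the same holds over every algebraically closed
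field of characteristic different from two.
\end{thm}

\begin{cor}\label{cor:fano}
In characteristic different from two, the following problems have full
symmetric Galois group:
\begin{enumerate}
\item every Fano problem with $r\ge1$, equations of degree at least two and a
non-empty set of solutions, other than lines on a cubic surface and $r$-planes
on two quadrics in $\PP^{2r+2}$;
\item the $k$-dimensional subspaces isotropic for $m\ge3$ general alternating
bilinear forms on $E$, whenever $k(n-k)=m\binom k2$.
\end{enumerate}
\end{cor}

Our proof constructs no special instance and does not use the results of
\cite{HK}. It shows that the conormal vector of $B$ at $b$ is a tensor whose
support is the singular point of $Z_b$, so that there cannot be a second one.
This adapts the classical biduality argument for Lefschetz pencils \cite{Katz}.
The vector bundles involved are usually not ample, and condition
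\eqref{eq:small} serves as a substitute. We make no claim in characteristic two.

The numbers $c_j$ also control the topology of $Z_\omega$.

\begin{thm}\label{thm:lef}
Let $c=\min\{c_j: 1\le j\le k,\ f(j)>0\}$. For every $\omega\in A$, the
restriction map $H^i(G,\ZZ)\to H^i(Z_\omega,\ZZ)$ is bijective for $i<c$, and is
injective with torsion-free cokernel for $i=c$.
\end{thm}

For general Fano schemes and rational coefficients this is due to Debarre and
Manivel \cite{DM}. Non-emptiness criteria for various $F$ were given in
\cite{BGH}, \cite{DM} and \cite{Tev}. For alternating forms we get the following
counterpart of the results of \cite{DM} and of Jiang's Noether--Lefschetz
theorem \cite{Jiang}.

\begin{thm}\label{thm:msg}
Let $F=(\Lambda^2)^{\oplus m}$ with $m\ge2$, and suppose that $\delta>0$.
\begin{enumerate}
\item Every $Z_\omega$ is connected, and
$c=\min\{\delta,\ 2\delta/k+(m-2)(k-2)\}$.
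\item If $\delta\ge3$ and $Z_\omega$ is smooth, then
$\Pic Z_\omega=\ZZ\cdot\mO(1)$, unless $m=2$ and $n=2k$.
\item If $\delta=2$ and $\omega$ is very general, then
$\Pic Z_\omega=\ZZ\cdot\mO(1)$, unless $(k,n,m)$ is $(2,4,2)$ or $(2,5,4)$.
\end{enumerate}
\end{thm}

\section{Notation and Conventions}
The base field is $\CC$, except in the last part of Section \ref{sec:galois}.
For a subspace $W\subset E$, we view $F(W)$ as a subspace of $F(E)$. The Lie
algebra $\fg=\End(E)$ acts on $F(E)$ and on $A$.

\begin{defn}
The \emph{incidence variety} is
$$I=\{(V,\omega)\in G\times A:\ \omega|_{F(V)}=0\},$$
and $\pi:I\to A$ denotes the projection.
\end{defn}

Since $I$ is a vector bundle over $G$ with fibers $F(V)^\perp$, it is smooth and
irreducible of dimension $\dim A+\delta$. The map $\pi$ is proper, its fibers
are the schemes $Z_\omega$, and $\Delta$ is its closed set of critical values.
If $\delta=0$ and $\pi$ is dominant, the \emph{Galois group} of the problem is
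the monodromy group of $\pi$ over $A\setminus\Delta$. Equivalently, it is the
Galois group of a normal closure of the corresponding extension of function
fields. It is transitive because $I$ is irreducible.

Given two subspaces $W,W'\subset E$, choose a basis of $E$ adapted to both. The
decomposition of $F(E)$ into weight spaces shows that
$F(W)\cap F(W')=F(W\cap W')$. The next definition therefore makes sense.

\begin{defn}
The \emph{support} $\supp P$ of $P\in F(E)$ is the smallest subspace
$W\subset E$ with $P\in F(W)$.
\end{defn}

\begin{rem}\label{rem:supp}
The tensors whose support has dimension at most $j$ form the image of a vector
bundle of rank $f(j)$ over $\Gr(j,E)$ under a proper map. Hence they form a
closed cone of dimension at most $j(n-j)+f(j)$.
\end{rem}

\begin{lem}\label{lem:orbit}
Let $P\in F(V)$ and $W=\supp P$. For $\xi\in\fg$, we have $\xi P\in F(V)$ if and
only if $\xi(W)\subset V$. Consequently,
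$$\dim\bigl(F(V)+\fg P\bigr)=f(k)+(n-k)\dim W.$$
\end{lem}
\begin{proof}
If $\xi$ vanishes on $W$, then $1+t\xi$ fixes $P$. Thus $\xi P$ depends only on
$\xi|_W$. If $\xi(W)\subset V$, we may therefore assume that $\xi(E)\subset V$.
Then $1+t\xi$ preserves $V$, and $\xi P\in F(V)$.

Conversely, suppose that $\xi P\in F(V)$, and write $E=V\oplus Q$. By the first
part, we may assume that $\xi(V)\subset Q$ and $\xi(Q)=0$. Let $\CC^*$ act
trivially on $V$ and by scalars on $Q$. Then $\xi P$ has weight one and $F(V)$
has weight zero, so $\xi P=0$. It follows that $\exp\xi=1+\xi$ fixes $P$, and
hence preserves $W$. So $\xi(W)\subset W\cap Q=0$.

We have shown that $(F(V)+\fg P)/F(V)\cong\Hom(W,E/V)$, which gives the formula.
\end{proof}

\section{A Dual Description of the Problem}
Throughout this section we replace an isotropic subspace $V$ by a pair $(V,P)$
with $P\in F(V)$, and sort such pairs by the support of $P$. We start with
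Theorem \ref{thm:lef}. The passage to an affine bundle below is familiar from
the proof of Sommese's theorem; see \cite[\S7.1]{Laz}. We use the
Artin--Grothendieck theorem \cite[Theorem 3.1.13]{Laz}: a constructible sheaf on
a complex affine variety of dimension $d$ has no cohomology in degrees greater
than $d$.

\begin{proof}[Proof of Theorem \ref{thm:lef}]
We may assume that $\omega\neq0$. Put $U=G\setminus Z_\omega$ and
$$H=\{P\in F(E):\omega(P)=1\},\qquad Y=\{(V,P)\in G\times H: P\in F(V)\}.$$
The projection $Y\to U$ is a bundle of affine spaces, and so a homotopy
equivalence. The projection $p:Y\to H$ is proper. Its image is the union of the
sets $H_j=\{P\in H:\dim\supp P=j\}$, for $j\le k$ with $f(j)>0$. By Remark
\ref{rem:supp},
$$\dim H_j\le j(n-j)+f(j)-1.$$
The fibers of $p$ over $H_j$ are Grassmannians of dimension $(k-j)(n-k)$.

Let $L$ be any field of coefficients. The sheaf $R^bp_*L$ is supported on the
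union of those $H_j$ with $b\le2(k-j)(n-k)$, which is closed in the affine space
$H$. If $H^a(H,R^bp_*L)\ne0$, then for one of these $j$ we have
$$a+b\le j(n-j)+f(j)-1+2(k-j)(n-k)=2\dim G-c_j-1.$$
By the Leray spectral sequence, $H^a(U,L)=0$ for $a\ge2\dim G-c$. Poincar\'e
duality gives $H^i(G,Z_\omega;L)=H^i_c(U,L)=0$ for $i\le c$. Since $L$ is
arbitrary, $H_i(G,Z_\omega;\ZZ)=0$ for $i\le c$. By universal coefficients,
$H^i(G,Z_\omega;\ZZ)$ vanishes for $i\le c$ and is torsion-free for $i=c+1$. The
theorem follows from the long exact sequence of the pair.
\end{proof}

\begin{cor}\label{cor:nonempty}
If $c\ge0$, then $\pi$ is surjective. If $c>0$, its fibers are connected.
\end{cor}

We turn to the critical points of $\pi$. Every cotangent space of $A$ is
identified with $F(E)$. Let $N\subset I\times F(E)$ be the scheme-theoretic
kernel of the bundle map $d\pi^*:I\times F(E)\to T^*I$. A point of $I$ is
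critical if and only if it lifts to a point of $N$ with non-zero last
coordinate.

\begin{lem}\label{lem:crit}
The subscheme $N\subset G\times A\times F(E)$ is defined by the conditions
$$P\in F(V),\qquad \omega|_{F(V)}=0,\qquad \omega(\xi P)=0\ \text{ for all }
\xi\in\fg.$$
\end{lem}
\begin{proof}
The group $GL(E)$ acts on $I$ and is transitive on $G$. So the tangent bundle of
$I$ is generated by the tangent spaces $F(V)^\perp$ to the fibers of $I\to G$,
together with the vector fields defined by $\fg$. Under $d\pi$, these map to
$F(V)^\perp$ and $\fg\omega$. A covector $P$ annihilates the former when
$P\in F(V)$, and the latter when $\omega(\fg P)=0$.
\end{proof}

For $F=(\Lambda^2)^{\oplus m}$, this is the criterion of \cite[\S3]{Zhang}: the
tensors $P$ lying over $(V,\omega)$ form the kernel of a natural map
$\Lambda^2V\otimes\CC^m\to\Hom(V,E/V)^*$. We need to know how large the support
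of such a tensor usually is. For $1\le j\le k$, let $N_j\subset N$ be the locus
where $\dim\supp P=j$.

\begin{prop}\label{prop:strata}
The locus $N_j$ is empty if $f(j)=0$, and in all cases
$$\dim N_j\le\dim A+\delta-c_j.$$
The locus $N_k$ is open in $N$. If it is non-empty, then with its induced scheme
structure it is smooth and irreducible of dimension $\dim A$.
\end{prop}
\begin{proof}
A point of $N_j$ is obtained by choosing $V$, then a $j$-dimensional subspace
$W\subset V$, then $P\in F(W)$ with support $W$, and finally $\omega$
annihilating $F(V)+\fg P$. By Lemma \ref{lem:orbit}, the number of parameters is
at most
$$k(n-k)+j(k-j)+f(j)+\bigl(\dim A-f(k)-j(n-k)\bigr)=\dim A+\delta-c_j.$$

By Remark \ref{rem:supp}, the pairs $(V,P)$ with $\supp P=V$ form an open subset
$Y^\circ$ of the vector bundle over $G$ with fibers $F(V)$. So $N_k$ is open in
$N$. By Lemma \ref{lem:crit}, it is cut out in $Y^\circ\times A$ by equations
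linear in $\omega$, and by Lemma \ref{lem:orbit} these have constant rank. Thus
$N_k$ is a vector bundle over the smooth irreducible variety $Y^\circ$. Its
dimension is $\dim A$, as $c_k=\delta$.
\end{proof}

Let $\PP N\subset I\times\PP(F(E))$ be the projectivization of $N$ with respect
to $P$, and let $M\subset\PP N$ be the open subscheme defined by $N_k$. It is
either empty, or smooth and irreducible of dimension $\dim A-1$. We can now
prove Theorem \ref{thm:disc}.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
The discriminant is the image of $\PP N$ in $A$. By \eqref{eq:small} and
Proposition \ref{prop:strata}, we have $\dim(\PP N\setminus M)\le\dim A-2$.
Hence $\Delta\neq A$, and a component $B$ of codimension one can only be the
closure of the image of $M$. Suppose that there is such a component. Then
$M\to B$ is a dominant morphism of varieties of the same dimension. By generic
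smoothness, a general point $b\in B$ has the following properties:
\begin{enumerate}
\item[(i)] $B$ is smooth at $b$, and all points of $\PP N$ over $b$ lie in $M$;
\item[(ii)] $M\to B$ is \'etale at each of these points.
\end{enumerate}

Let $x=(V,b)$ be any critical point of $\pi$ over $b$, and lift it to
$(V,b,[P])\in M$. The map $M\to A$ factors through $\pi$. By (ii), the image of
$d\pi_x$ therefore contains the hyperplane $T_bB$. Since $P\neq0$ annihilates
this image, the image equals $T_bB$, and $P$ is an equation of $T_bB$. In
particular $[P]$ depends only on $b$, and so does $V=\supp P$. This proves that
$x$ is the only critical point over $b$.

It remains to find the local form of $\pi$ at $x$. Choose local coordinates
$y_1,\dots,y_a$ on $A$, centered at $b$, with $B=\{y_1=0\}$. Put
$y'=(y_2,\dots,y_a)$. As $d\pi_x$ has image $T_bB$, we can complete $y'$ to a
system of coordinates $(t_0,\dots,t_\delta,y')$ on $I$ centered at $x$. Then
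$$\pi(t,y')=(h(t,y'),y')$$
for some function $h$. The covector $dy_1+\sum_{i\ge2}p_i\,dy_i$ pulls back to
zero if and only if
$$\frac{\partial h}{\partial t_0}=\dots=\frac{\partial h}{\partial t_\delta}=0,
\qquad p_i=-\frac{\partial h}{\partial y_i}\quad(i\ge2).$$
Thus, near $(V,b,[P])$, the scheme $M$ maps isomorphically onto the subscheme of
$I$ where all the $\partial h/\partial t_l$ vanish. By (ii), its fiber over
$y'=0$ is a reduced point. This says that $h(t,0)$ has a non-degenerate critical
point at the origin. Since $Z_b$ is locally defined by $h(t,0)=0$, the theorem
follows.
\end{proof}

\begin{rem}\label{rem:meridian}
The proof shows that, over the small disc $y'=0$ transverse to $B$, the map
$\pi$ has a smooth total space and a single, non-degenerate critical point. Call
the boundary of this disc a \emph{meridian}. As $A$ is simply connected,
$\pi_1(A\setminus\Delta)$ is generated by the conjugates of a meridian. It is
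trivial if $\Delta$ has no component of codimension one.
\end{rem}

\section{Application to Galois Groups}\label{sec:galois}
Theorem \ref{thm:disc} gives a numerical criterion, valid for all $n$ and $F$.

\begin{prop}\label{prop:criterion}
If $\delta=0$ and \eqref{eq:small} holds, then $\pi$ is surjective and its
Galois group is the full symmetric group.
\end{prop}
\begin{proof}
Here $c=0$, so $\pi$ is surjective by Corollary \ref{cor:nonempty}. Over the
disc in Remark \ref{rem:meridian}, two sheets of $\pi$ come together in a simple
branch point and the others are unramified. A meridian therefore acts as a
transposition. So the Galois group is transitive and generated by a possibly
empty set of transpositions. Such a group is the full symmetric group.
\end{proof}

The hypothesis is easy to check when $n\ge2k$.

\begin{lem}\label{lem:numerical}
Under the assumptions of Theorem \ref{thm:main}, $c_j>0$ for all $0<j<k$.
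\end{lem}
\begin{proof}
Let $\lambda$ be one of the $\lambda_i$, and put
$\rho=\dim S_\lambda(\CC^j)/\dim S_\lambda(\CC^k)$. If $\lambda$ has more than
$j$ rows, then $\rho=0$. Otherwise, the hook-content formula expresses $\rho$ as
the product of the numbers $(j+e)/(k+e)$, where $e$ runs through the contents of
the boxes of $\lambda$. Each factor lies strictly between $0$ and $1$. There is
a box of content $0$, and another of content $1$ or $-1$. Hence
$$\rho\le\frac{j(j+1)}{k(k+1)},$$
with equality only for $\lambda=(2)$. Since $f(k)=k(n-k)$, we get
$$c_j\ge j(n-2k+j)-\frac{(n-k)j(j+1)}{k+1}=\frac{j(k-j)(n-2k-1)}{k+1}.$$
In case (a), it follows that $c_j>0$ unless $n=2k+1$ and every $\lambda_i$ is
$(2)$. But then $f(k)=k(k+1)$ and $F=S^2\oplus S^2$, which is excluded.

In case (b), every $\lambda_i$ has a box of content $-1$, so
$$\rho\le\frac{j(j-1)}{k(k-1)}<\frac{j^2}{k^2}.$$
As $f(k)=k^2$, we have $c_j=j^2-f(j)>0$.
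\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in characteristic zero]
Over $\CC$, combine Proposition \ref{prop:criterion} and Lemma
\ref{lem:numerical}. The problem is defined over $\QQ$, so the result holds over
every algebraically closed field of characteristic zero.
\end{proof}

Now let the base field be algebraically closed of odd characteristic. Systems of
homogeneous polynomials and alternating forms are the elements of $A=F(E)^*$,
where $F$ is a sum of divided powers $\Gamma^d$ and exterior powers $\Lambda^d$,
with $d\ge2$. The numbers $f(j)$ are the same as over $\CC$, so Lemma
\ref{lem:numerical} still holds. The main point is to replace the appeal to
generic smoothness.

\begin{proof}[Proof of Theorem \ref{thm:main} in odd characteristic]
The map $\pi$ is defined and proper over $\ZZ$, and is surjective in
characteristic zero. Hence it is surjective in every characteristic.

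\emph{Step 1: the dimension counts are unchanged.} Supports are defined as
before, using monomial bases. In Lemma \ref{lem:orbit}, only the use of the
exponential has to be replaced. If a linear form $\ell$ on $W$ contracts $P$ to
zero, then $P\in F(\ker\ell)$, as one sees in a monomial basis. So for a basis
$e_1,\dots,e_j$ of $W=\supp P$, the contractions $e_i^*\lrcorner P$ are linearly
independent. For $\xi:W\to Q$ we have
$$\xi P=\sum_i\xi(e_i)\cdot(e_i^*\lrcorner P),$$
which therefore vanishes only if $\xi=0$. Lemma \ref{lem:crit} holds because
$\fg$ still generates the tangent bundle of $G$, and Proposition
\ref{prop:strata} follows as before. In particular $\dim\PP N<\dim A$, so $\pi$
is generically \'etale. Moreover, a component $B\subset\Delta$ of codimension
one must be the closure of the image of $M$.

\emph{Step 2: if $B$ exists, then $M\to B$ is generically \'etale.} Fix $V$ and
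a complement $Q$. The kernel of $d\pi$ at $(V,\omega)$ consists of those
$\xi\in\Hom(V,Q)$ with $\omega(\xi F(V))=0$. Suppose that $\dim\ker\xi=j$, with
$0<j<k$. By Lemma \ref{lem:orbit}, the map $P\mapsto\xi P$ from $F(V)$ to
$F(E)/F(V)$ has kernel $F(\ker\xi)$. So $\xi$ imposes $f(k)-f(j)$ conditions on
$\omega\in F(V)^\perp$. Up to scale, such $\xi$ depend on $(k-j)(n-k+j)-1$
parameters. The points of $I$ at which $\ker d\pi$ contains such a $\xi$ thus
form a set of codimension at least
$$f(k)-f(j)-(k-j)(n-k+j)+1=c_j+1\ge2.$$

Since $M\to B$ is generically finite, so is $M\to I$, and the image of $M$ has
codimension one in $I$. Hence, at a general point $(V,\omega,[P])$ of $M$, the
differential $d\pi$ has corank one, and its kernel is spanned by an
\emph{injective} map $\xi:V\to Q$.

In the chart $\Hom(V,Q)$ of $G$, the scheme $Z_\omega$ is defined by the
equations $\omega(F(1+u)P')=0$, for $P'\in F(V)$. Their linear parts have kernel
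spanned by $\xi$, and the equation indexed by $P$ has no linear part. So
$Z_\omega$ has length two at $V$ if and only if $\omega(P_2)\neq0$, where $P_2$
is the coefficient of $t^2$ in $F(1+t\xi)P$. On a summand $\Gamma^dV$, the map
$P\mapsto P_2$ is the composite
$$\Gamma^dV\longrightarrow\Gamma^{d-2}V\otimes\Gamma^2V
\xrightarrow{\ 1\otimes\Gamma^2\xi\ }\Gamma^{d-2}V\otimes\Gamma^2Q.$$
The first arrow is dual to a surjective multiplication map, and $\xi$ is
injective, so the composite is injective. The same applies to $\Lambda^dV$.
Hence $P_2\neq0$.

The conditions defining $M$ and $\ker d\pi$ involve only the values of $\omega$
on tensors of degree at most one in $Q$, whereas $P_2$ has degree two. We may
therefore change $\omega$ so that $\omega(P_2)\ne0$, without affecting them. At
the resulting point, $\pi$ has the formal expression
$(t,y')\mapsto(h(t,y'),y')$, where $h(t,0)$ vanishes to order exactly two, and
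$M$ is given by $\partial h/\partial t=0$. As the characteristic is not two,
$\partial^2h/\partial t^2\ne0$. So $M\to A$ is unramified at this point, and
hence on a dense open subset of the irreducible variety $M$. This proves the
claim.

\emph{Step 3: conclusion.} Properties (i) and (ii) in the proof of Theorem
\ref{thm:disc} now hold for general $b\in B$, and the rest of that proof applies
in formal coordinates. Thus $Z_b$ consists of reduced points and one point of
length two.

Replace $\pi$ by its projectivization over $\PP(A)$, which has the same Galois
group. By purity of the branch locus and the simple connectedness of projective
space \cite[Expos\'es X, XI]{SGA}, this group is generated by the inertia groups
over the prime divisors of $\PP(A)$. These are trivial except over $\PP(B)$.
Over the strict henselization at the generic point of $\PP(B)$, the cover is a
disjoint union of trivial covers and one connected cover of degree two. The
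latter is irreducible, since $I$ is smooth. So each non-trivial inertia group is
generated by a transposition, and we conclude as in Proposition
\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fano}]
In (1), put $k=r+1$ and let $\PP^{n-1}$ be the ambient space. The general fiber
of $\pi$ is finite and non-empty, so $\delta=0$. If $n>2k$, Theorem
\ref{thm:main} applies. If $n\le2k$, then $f(k)\le k^2$. Each equation
contributes at least $\binom{k+1}2$ to $f(k)$, so there is only one, say of
degree $d$. If $d=2$, then $n=(3k+1)/2<2k$, and a smooth quadric has no
isotropic subspace of dimension $k$. If $d\ge3$, then
$\binom{k+2}3\le f(k)\le k^2$ forces $k=2$, $d=3$ and $n=4$. This is the cubic
surface.

In (2), we have $2(n-2k)=(m-2)(k-1)-2\ge-1$. So $n\ge2k$, and Theorem
\ref{thm:main} applies.
\end{proof}

\section{Application to Multiply Symplectic Grassmannians}
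We return to the complex numbers. In positive dimension, Theorem \ref{thm:disc}
allows us to run Lefschetz's argument on vanishing cycles, for which we refer to
\cite[Chapter 3]{Voi}.

\begin{prop}\label{prop:NL}
Suppose that $\delta>0$ and that \eqref{eq:small} holds. For
$\omega\notin\Delta$, let $H_0$ be the image of $H^\delta(G,\QQ)$ in
$H^\delta(Z_\omega,\QQ)$, and let $H_1$ be its orthogonal complement. Then
$H^\delta(Z_\omega,\QQ)=H_0\oplus H_1$, and the monodromy representation on
$H_1$ is zero or irreducible. If moreover $\delta=2$, $p_g(Z_\omega)>0$ and
$\omega$ is very general, then $\Pic Z_\omega=\ZZ\cdot\mO(1)$.
\end{prop}
\begin{proof}
By Deligne's theorems \cite[4.1.1, 4.2.6]{Del}, the monodromy representation of
a smooth projective family is semisimple, and its invariant classes are those
coming from a smooth compactification of the total space. Choose a
compactification containing $I$. Since $H^*(I)=H^*(G)$, the space of invariants
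is $H_0$.

If $\Delta$ has no component of codimension one, the monodromy is trivial and
$H_1=0$. Otherwise, by Remark \ref{rem:meridian} and the Picard--Lefschetz
formula, the monodromy group is generated by the maps
$x\mapsto x\pm\langle x,v\rangle v$, where $v$ runs through one orbit of
vanishing cycles. The invariants are the classes orthogonal to this orbit, so
$H_1$ is its span. This span is also the sum of the images of $\gamma-1$, for
$\gamma$ in the monodromy group. By semisimplicity it is complementary to $H_0$.
A non-zero subrepresentation of $H_1$ contains a non-invariant vector, hence one
vanishing cycle, hence all of them.

Now suppose that $\delta=2$. For very general $\omega$, the rational classes of
type $(1,1)$ in $H_1$ form a subrepresentation. If $p_g>0$ it is a proper one,
and so it is zero. We have $c=2$, so Theorem \ref{thm:lef} shows that
$H^1(Z_\omega,\ZZ)=0$ and that $H^2(Z_\omega,\ZZ)/\ZZ c_1(\mO(1))$ is
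torsion-free. Therefore $\mO(1)$ generates the Picard group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:msg}]
Here $f(j)=m\binom j2$, which is positive exactly when $j\ge2$. A direct
calculation gives
\begin{equation}\label{eq:cj}
c_j=\frac{j\delta}{k}+\frac{(m-2)j(k-j)}2.
\end{equation}
This is a concave function of $j$, so $c=\min\{c_2,c_k\}>0$. Together with
Corollary \ref{cor:nonempty}, this proves (1).

For (2), it is enough to show that $c_2\ge3$. Indeed, Theorem \ref{thm:lef} then
gives $H^1(Z_\omega,\ZZ)=0$ and $H^2(Z_\omega,\ZZ)=\ZZ c_1(\mO(1))$. If $k=2$,
then $c_2=\delta$. If $m=2$, then $c_2=2(n-2k+1)$ is positive, and is at least
$4$ unless $n=2k$. If $m=k=3$, then $c_2=2\delta/3+1\ge3$. In the remaining
cases, $c_2$ is an integer greater than $(m-2)(k-2)\ge2$.

For (3), the equation $2\delta=k\bigl(2n-2k-m(k-1)\bigr)=4$ forces $k=2$ or
$k=4$. By adjunction, the canonical bundle of $Z_\omega$ is $\mO(m(k-1)-n)$. If
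$k=2$, then $m=2n-6$, condition \eqref{eq:small} is vacuous, and the canonical
bundle $\mO(n-6)$ has a section unless $n=4$ or $n=5$. If $k=4$, then
$2n=3m+9$, so $m\ge3$. By \eqref{eq:cj}, both $c_2$ and $c_3$ are at least $3$,
and the canonical bundle $\mO(3(m-3)/2)$ has a section. In both cases
Proposition \ref{prop:NL} applies.
\end{proof}

\section{Some Non-examples}
We end by explaining how the exceptions in our statements appear in the numbers
$c_j$.

For lines on a cubic surface, $(k,n)=(2,4)$ and $c_1=\delta=0$. A point of $N_1$
is a cubic surface, a line $V$ on it, and a non-zero tensor supported at a
singular point of the surface lying on $V$. So $N_1$ dominates the divisor of
singular cubics. The conormal vector of this divisor determines the node, but it
does not determine the line. In fact, six lines pass through the node of a
general nodal cubic, and a meridian acts as a product of six transpositions.
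Similarly, for two quadrics in $\PP^{2k}$ we have $f(j)=j(j+1)$, and all the
$c_j$ vanish.

For two alternating forms, \eqref{eq:cj} reads $c_j=j\delta/k$, so
\eqref{eq:small} fails as soon as $k\ge3$. This is consistent with a theorem of
Osserman (\cite[Proposition 4.6]{Oss}; see also \cite[Theorem 1.1]{Zhang}),
according to which, for a pencil of symplectic forms, every singular point lifts
to $N_2$. When $n=2k$, the general $Z_\omega$ is isomorphic to $(\PP^1)^k$ by a
theorem of Kuznetsov \cite{Kuz}. Here $c=2$ and the Picard group is $\ZZ^k$, so
the range in Theorem \ref{thm:lef} cannot be enlarged in general. The only other
exception in Theorem \ref{thm:msg}, namely $(k,n,m)=(2,5,4)$, is the quintic del
Pezzo surface. It satisfies \eqref{eq:small}, but it has $p_g=0$, and its Picard
group is $\ZZ^5$.

\end{document}
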